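\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\av}{\mathsf{Av}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Motzkin paths and approximate counting of 1324-avoiding permutations in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomised algorithm that runs in time $\exp(n^{2/3+o(1)})$, estimates the number of $1324$-avoiding permutations of length $n$ with relative error $\exp(-n^{2/3})$, and generates one of them almost uniformly at random. The same method finds the growth rate of the class to within $\eps$ in time $\exp(O(\eps^{-1}\log^2\eps^{-1}))$. These guarantees are unconditional. We start from a bijection between $1324$-avoiders and bicoloured Motzkin paths in which one crossing of arcs is forbidden. A symmetry between the two kinds of unmatched step shows that the factors of these paths can be sampled by recursive rejection. A gluing construction then shows that enough of the factors encode permutations.
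\end{abstract}

\section{Introduction}

Let $a_n$ be the number of permutations of length $n$ that avoid $1324$, and let $\mu=\lim a_n^{1/n}$. No formula is known for either. Conway, Guttmann and Zinn-Justin~\cite{cgz} computed $a_n$ for $n\le50$ with an exponential-time algorithm, and on that evidence conjectured that
\begin{equation}\label{eq:cgz}
 a_n\sim B\,\mu^n\mu_1^{\sqrt n}\,n^g,\qquad \mu\approx11.60,\quad \mu_1\approx0.04.
\end{equation}
Pak~\cite[Open Problem~2.24]{pak} asks whether $a_n$ can be computed in polynomial time.

Rigorous work has concentrated on bounding $\mu$. Bevan, Brignall, Elvey Price and Pantone~\cite{bbep} proved that $10.271\le\mu\le13.5$. Brignall~\cite{brignall} lowered the upper bound to $13.167248$ by combining their staircase decomposition with the four-letter words of B\'ona~\cite{bona14}. Other recent improvements include the lower bound $10.412$ of Norton~\cite{norton} and the upper bound $12.8633$ of Kleiner and Mansour~\cite{km}, who also survey further announcements. Bounds of this kind determine $a_n$ only up to an exponential factor. Monte Carlo methods have been applied by Madras and Liu~\cite{ml} and discussed by Rote~\cite{rote}. As far as we know, however, no algorithm has been proved to estimate $a_n$ within a constant factor, or to sample almost uniformly, in time $\exp(n^{c})$ for any $c<1$. We give one.

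\begin{theorem*}
There is a randomised algorithm with running time $\exp(O(n^{2/3}\log^{7/3}n))$ that achieves the following, where $\eps=\exp(-n^{2/3})$.
\begin{enumerate}[(a),nosep]
\item With probability at least $1-\eps$, it estimates $a_n$ with relative error at most $\eps$.
\item It generates a $1324$-avoiding permutation of length $n$ whose distribution is within total variation distance $\eps$ of uniform.
\end{enumerate}
\end{theorem*}

We also approximate $\mu$ to within any $\eps>0$ in time $\exp(O(\eps^{-1}\log^2\eps^{-1}))$. These results fall short of answering Pak's question and of proving~\eqref{eq:cgz}, and we obtain no new numerical bound on $\mu$.

Like Brignall, we begin with the staircase and four types of letter. We then merge the words belonging to all the rows and columns of the staircase into one Motzkin path. In this path, avoidance of $1324$ is \emph{equivalent} to a single rule, of which B\'ona's forbidden factor is the shortest instance. The `reserve test' of~\cite{km} is a related necessary condition. For $1234$-avoiders, a bijection with bicoloured Motzkin paths is given by Chen~\cite{chen}.

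The encoding lets us borrow from the theory of self-avoiding walks. Our sampler is the classical dimerisation method~\cite{alex}, \cite[Section~9.3]{ms}, and Theorem~\ref{thm:lower} plays the part of the Hammersley--Welsh bound~\cite{hw}. Randall and Sinclair~\cite{rs} likewise base an approximate counting algorithm on near-multiplicativity.

\paragraph{Organisation of this paper}
Section~\ref{sec:prelim} introduces staircases and paths and outlines the argument. Section~\ref{sec:bijection} proves the bijection. Section~\ref{sec:strip} counts paths confined to a strip, and Section~\ref{sec:closing} compares that count with $a_n$. Section~\ref{sec:algorithm} contains the algorithms, and Section~\ref{sec:conclusion} discusses what remains open. No proof uses a computer calculation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Permutations and the staircase}

We identify a permutation $\pi$ with its set of points $(i,\pi(i))$. Two points are \emph{comparable} if one lies southwest of the other. The \emph{skew sum} of two permutations places the first northwest of the second. Every permutation is uniquely a skew sum of \emph{skew indecomposable} ones, and it avoids $1324$ if and only if they all do. Thus $a_{m+n}\ge a_ma_n$, so that $\mu$ exists and $a_n\le\mu^n$~\cite{arratia}. Put
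\[
 \alpha=\sqrt\mu,\qquad \Delta(n)=\log(\mu^n/a_n).
\]

Let \emph{direction $j$} be left to right when $j$ is odd, and top to bottom when $j$ is even. A \emph{gridding} of a permutation is a partition of its points into possibly empty \emph{cells} $C_1,C_2,\dots$ such that
\begin{itemize}[nosep]
\item for each $j\ge0$, the set $C_1\cup\dots\cup C_{j+1}$ is an initial segment in direction $j$;
\item the odd cells avoid $213$ and the even cells avoid $132$.
\end{itemize}
This is the staircase of~\cite{bbep}:
\[
\begin{matrix}C_1&&\\ C_2&C_3&\\ &C_4&\ddots\end{matrix}
\]
Set $C_0=\emptyset$. The \emph{reading} $r_j$ lists the points of $C_j\cup C_{j+1}$ in direction $j$. Then $r_1r_3\cdots$ lists all the points by position, and $r_0r_2\cdots$ lists them by decreasing value. So the readings determine the gridded permutation.

Call a gridding \emph{tight} if $|C_1|=1$ and every nonempty $r_j$ with $j\ge1$ ends in a point of $C_j$. A similar condition on the first point of each reading appears in~\cite{bona26,km}.

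\begin{proposition}\label{prop:tight}
A nonempty $1324$-avoider has a tight gridding if and only if it is skew indecomposable. This gridding is then unique.
\end{proposition}

\begin{proof}
In a tight gridding, $C_1$ consists of the highest point. If $x_j$ is the last point of $C_j$ in direction $j$, then $C_{j+1}$ consists of the points outside $C_1\cup\dots\cup C_j$ that precede $x_j$ in that direction. This proves uniqueness.

Now apply this rule to any $1324$-avoider, stopping at the first empty cell. By induction, $C_1\cup\dots\cup C_{j+1}$ is the initial segment in direction $j$ that ends at $x_j$. Each point of $C_{j+1}$ therefore precedes $x_j$ in direction $j$ and follows it in direction $j-1$. For odd $j$ this puts $C_{j+1}$ southwest of $x_j$, so it avoids $132$. For even $j$ it puts $C_{j+1}$ northeast of $x_j$, so it avoids $213$.

When the rule stops, the points used form an initial segment in both directions. They are also connected under comparability. So they form the first skew component, and we have a gridding exactly when there is no other component.
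\end{proof}

Each cell $C_j$ is ordered by both $r_{j-1}$ and $r_j$. A $132$-avoider is a skew sum of blocks, each consisting of a root with a $132$-avoider to its southwest. The same holds for $213$-avoiders with northeast in place of southwest. Hence, for either parity of $j$, the cell $C_j$ avoids its pattern if and only if these two orders are respectively the \emph{postorder} and the \emph{preorder} of a plane forest. The forest is unique, and two of its points are comparable exactly when one is an ancestor of the other. The next proposition restates an observation of~\cite{bbep}.

\begin{proposition}\label{prop:occurrence}
A gridded permutation contains $1324$ if and only if some reading $r_j$ contains points $a,c,b,d$, in this order, such that $b$ is an ancestor of $a$ in $C_{j+1}$ and $c$ is an ancestor of $d$ in $C_j$. We may take $a$ to be the first leaf below $b$, and $d$ the last leaf below $c$.
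\end{proposition}

\begin{proof}
Points of nonadjacent cells are incomparable. So the first and last points of an occurrence lie in some row or column $C_j\cup C_{j+1}$, and hence all four do. They cannot all lie in one cell, so the first lies in the even cell and the last in the odd cell. Three points in the even cell would form $132$, and three in the odd cell would form $213$. Thus each cell holds two.

Name the points by their ranks. In a column they are read as $1,3,2,4$, with $1,2\in C_{j+1}$. In a row they are read as $4,3,2,1$, with $4,2\in C_{j+1}$. In each case this is precisely the stated configuration. Moving $a$ earlier and $d$ later preserves it, which gives the last assertion.
\end{proof}

\subsection{Admissible paths}

A \emph{path} consists of an integer starting height and a word in four steps: an up step $\sU$, a down step $\sD$, and two horizontal steps, the \emph{opener} $\sO$ and the \emph{closer} $\sC$. The \emph{time} of a step is its index in the word, and its \emph{level} is the height at which it starts. The steps at level $j$ form the \emph{level word} $w_j$. A path is determined by its starting height and its level words.

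The \emph{$j$th bracket word} of a path consists of the openers at level $j$ and the closers at level $j-1$, in time order. Match its letters as parentheses. If an opener at time $s$ is matched to a closer at time $t$, we call $(s,t)$ a \emph{$j$-arc}, and the steps at times strictly between $s$ and $t$ are \emph{inside} it. Unmatched openers and closers are \emph{loose}. The \emph{$j$-spans} are the $j$-arcs, together with $(s,\infty)$ for each loose opener at time $s$ in this bracket word, and $(-\infty,t)$ for each loose closer at time $t$ in it.

A path is \emph{admissible} if there is no $j$ for which a $(j+1)$-span $(s,t)$ and a $j$-span $(s',t')$ satisfy
\begin{equation}\label{eq:crossing}
 s<s'<t<t'.
\end{equation}
In~\eqref{eq:crossing}, the step at time $s'$ is an opener, the step at time $t$ is a closer, and both are at level $j$. The case $t=s'+1$ forbids the factor $\sO\sC$, which is B\'ona's restriction~\cite{bona14}. Admissibility is invariant under vertical translation.

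\begin{proposition}\label{prop:admissible}
Every factor of an admissible path is admissible. Moreover, a path is admissible if and only if
\begin{enumerate}[(i),nosep]
\item no $(j+1)$-arc and $j$-arc satisfy~\eqref{eq:crossing};
\item no loose step at level $j$ lies inside a $j$-arc or a $(j+1)$-arc; and
\item at each level, all loose closers precede all loose openers.
\end{enumerate}
\end{proposition}

\begin{proof}
The span of a step in a factor is obtained from its original span by replacing any end outside the factor by $\pm\infty$. So an instance of~\eqref{eq:crossing} in the factor gives one in the whole path.

For the second statement, distinguish whether $s$ and $t'$ are finite. If both are, we obtain (i), and if neither is, we obtain (iii). The mixed cases forbid a loose opener at level $j$ inside a $(j+1)$-arc, and a loose closer at level $j$ inside a $j$-arc. The other two cases of (ii) never occur, since an unmatched parenthesis cannot lie inside a matched pair of the same word.
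\end{proof}

A \emph{rising loop based at $h$} is an admissible path with no loose closers that starts and ends at height $h$ and never goes below it. The base is $0$ unless stated otherwise. A \emph{closed path} is a rising loop based at $0$ with no loose steps at all. Its length is even, and we let $e_n$ be the number of closed paths of length $2n$. Concatenating rising loops with a common base creates no new arcs, so by Proposition~\ref{prop:admissible} it gives a rising loop. Likewise, a concatenation of closed paths is closed.

\subsection{Overview of the method}

We encode the $1324$-avoiders of length $n$ by certain closed paths of length $2n$. A factor of a closed path need not be closed, so we sample from a larger set: all admissible paths in a strip of $k$ levels. We then keep only the paths that encode permutations. Three estimates make this work.
\begin{enumerate}[nosep]
\item Two independent random paths in the strip, of length $O(n)$, can be joined with probability $n^{-O(k)}$ (Proposition~\ref{prop:multiplicative}).
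\item Almost every avoider has a path that fits in the strip once $k$ is a sufficiently large multiple of $\Delta(n)+\log n$ (Proposition~\ref{prop:height}).
\item The strip contains at most $n^{O(k)}\mu^n$ admissible paths of length $2n$, while $\Delta(n)\le n^{2/3+o(1)}$ (Corollary~\ref{cor:omega} and Theorem~\ref{thm:lower}).
\end{enumerate}

\section{Encoding permutations by paths}\label{sec:bijection}

An \emph{excursion} is a closed path with $w_0=\sU$. It returns to height $0$ only at its end.

\begin{theorem}\label{thm:bijection}
The skew indecomposable $1324$-avoiders of length $n$ are in bijection with the excursions of length $2n$. Consequently, the $1324$-avoiders of length $n$ are in bijection with the concatenations of excursions of total length $2n$. The bijections and their inverses can be computed in polynomial time.
\end{theorem}

\begin{proof}
We first encode every tightly gridded permutation, whether or not it avoids $1324$. Form a word $w_j$ from each reading $r_j$ by the following substitutions.
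\[
\begin{array}{c|cc}
 &\text{leaf}&\text{internal vertex}\\\hline
 \text{point of }C_{j+1}&\sU&\sC\\
 \text{point of }C_j&\sD&\sO
\end{array}
\]
Each point contributes two letters. We have $w_0=\sU$. For $j\ge1$, the number of $\sD$s in $w_j$ equals the number of $\sU$s in $w_{j-1}$. By tightness, and since a preorder ends in a leaf, each nonempty $w_j$ with $j\ge1$ ends in $\sD$.

Words with these three properties are exactly the level words of paths that start with $\sU$ at height $0$ and end on first returning there. To construct the path, cut each $w_j$ after every $\sD$, and insert the $i$th piece after the $i$th $\sU$ of $w_{j-1}$, working downwards from the highest level.

Fix $j\ge1$, and suppose that $w_j$ has $m$ pieces. Let $x_i$ count the openers in the $i$th piece. Let $y_i$ count the closers in $w_{j-1}$ that are preceded by exactly $i$ of its $\sU$s. The $j$th bracket word of the path is then
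\[
 \sC^{y_0}\,\sO^{x_1}\sC^{y_1}\cdots\sO^{x_m}\sC^{y_m}.
\]
On the other hand, $x_i$ counts the internal vertices of $C_j$ immediately before its $i$th leaf in preorder, and $y_i$ counts those immediately after this leaf in postorder. Write each leaf as $\bullet$ and each internal vertex as a pair of brackets around its descendants. The forest becomes
\[
 \sO^{x_1}{\bullet}\,\sC^{y_1}\cdots\sO^{x_m}{\bullet}\,\sC^{y_m}.
\]
So given numbers $x_i,y_i$ arise from a forest precisely when the bracket word is balanced, and they then determine the forest. Thus tightly gridded permutations correspond bijectively to the paths above that have no loose steps. The internal vertices of $C_j$ correspond to the $j$-arcs.

It remains to translate Proposition~\ref{prop:occurrence}. Let $b\in C_{j+1}$ have arc $(s,t)$ and first leaf $a$, and let $c\in C_j$ have arc $(s',t')$ and last leaf $d$. The letters for $c$ and $b$ in $w_j$ occur at times $s'$ and $t$. So $c$ precedes $b$ in $r_j$ if and only if $s'<t$.

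The time $s$ falls after the $\sU$ representing $a$ and before any further step at level $j$. Hence $a$ precedes $c$ if and only if $s<s'$. Similarly, $t'$ falls after the $\sD$ representing $d$ and before any further step at level $j$. Hence $b$ precedes $d$ if and only if $t<t'$. The permutation therefore avoids $1324$ exactly when the path is admissible.

Proposition~\ref{prop:tight} now gives the first bijection. Concatenating the excursions of the skew components gives the second. Every step of the construction takes polynomial time.
\end{proof}

For example, $132$, $213$ and $123$ are encoded by $\mathsf{UUUDDD}$, $\mathsf{UUDUDD}$ and $\mathsf{UUODCD}$. The permutation $13524$ has a tight gridding, and its path $\mathsf{UUUODOCDCD}$ is not admissible.

The map $p\mapsto\sU p\sD$ is a bijection from closed paths to excursions. Thus $e_n$ counts the skew indecomposable avoiders of length $n+1$, and
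\begin{equation}\label{eq:ea}
 a_n\le e_n\le a_{n+1}.
\end{equation}
The first of these inequalities recovers a theorem of B\'ona~\cite{bona26}. Since $e_n$ is supermultiplicative and at most $16^n$, it follows that $e_n\le\mu^n$ and $\alpha\le4$.

\section{Paths in a strip}\label{sec:strip}

A path lies in the \emph{$k$-strip} if all its heights belong to $\{0,\dots,k-1\}$. Let $W_k(m)$ count the admissible paths of length $m$ in the $k$-strip, with any starting height, and let $R_k(m)$ count those that are rising loops based at $0$. By Proposition~\ref{prop:admissible}, $W_k$ is submultiplicative. So
\[
 \omega_k=\lim_{m\to\infty}W_k(m)^{1/m}
\]
exists, lies in $[1,4]$, and satisfies $\omega_k^m\le W_k(m)$. As $R_k$ is supermultiplicative and $R_k\le W_k$, we also have $R_k(m)\le\omega_k^m$.

\subsection{Flipping loose steps}

Condition (ii) of Proposition~\ref{prop:admissible} makes no distinction between loose openers and loose closers. This symmetry is the key to what follows. Given an admissible path $p$, let $p^\uparrow$ be the result of replacing every loose step by an opener, and $p^\downarrow$ the result of replacing every loose step by a closer.

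\begin{proposition}\label{prop:flip}
The paths $p^\uparrow$ and $p^\downarrow$ are admissible and have the same arcs as $p$.
\end{proposition}

\begin{proof}
By (ii), no loose step of $p$ at level $j$ or $j-1$ lies inside a $j$-arc. So the $j$th bracket word of $p^\uparrow$ consists of the balanced blocks formed by the $j$-arcs of $p$, with only openers outside these blocks. Those openers are unmatched, and the arcs are unchanged. Thus (i) and (ii) persist, and (iii) is vacuous. The same argument applies to $p^\downarrow$, with closers outside the blocks.
\end{proof}

\begin{proposition}\label{prop:multiplicative}
For all $k\ge1$ and $m\ge0$,
\[
 \omega_k^m\le W_k(m)\le\bigl(4(m+1)\bigr)^kR_k(m+2k)\le\bigl(64(m+1)\bigr)^k\omega_k^m.
\]
\end{proposition}

\begin{proof}
Given $p$ counted by $W_k(m)$, take $p^\uparrow$. Add $\sU$s at the start and $\sD$s at the end to obtain a rising loop based at $0$, and append openers to bring its length to $m+2k$. This loop and the two end heights of $p$ determine $p^\uparrow$. By (iii), we recover $p$ from $p^\uparrow$ once we know how many loose closers $p$ has at each level. There are at most $k^2(m+1)^k\le(4(m+1))^k$ possibilities for the extra data. This proves the middle inequality, and the last follows from $R_k(m+2k)\le\omega_k^{m+2k}\le16^k\omega_k^m$.
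\end{proof}

\subsection{Splitting a loop}

Let $p$ be a rising loop based at some $h<j$. To \emph{split $p$ below level $j$}, delete both steps of every $j$-arc, every $\sU$ at level $j-1$, and every $\sD$ at level $j$. Let $p^-$ consist of the remaining steps at levels less than $j$, and $p^+$ of the other remaining steps.

Then $p^-$ is a path from height $h$ to itself, and $p^+$ is a path from height $j$ to itself. Each bracket word other than the $j$th survives intact in one of the two parts. Of the $j$th, only the loose openers survive. The spans of each part are therefore spans of $p$, in their original relative order. So both parts are rising loops, and their loose steps are exactly those of $p$. Only the level words $w_{j-1}$ and $w_j$ have changed, so these two words together with $p^-$ and $p^+$ determine $p$.

\begin{proposition}\label{prop:strip-growth}
For every $k\ge1$ we have $\omega_k\ge16^{-1/k}\alpha$.
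\end{proposition}

\begin{proof}
Fix $n\ge1$, and consider the $e_n^r$ concatenations of $r$ closed paths of length $2n$. Each has length $L=2nr$ and heights in $\{0,\dots,n\}$. For each of them there is a residue $\rho$ such that at most $2L/k$ steps have level congruent to $\rho$ or $\rho-1$ modulo $k$. Record the level words at those levels, and split the path below every level in $\{1,\dots,n\}$ congruent to $\rho$.

We obtain at most $n+1$ rising loops, of total length at most $L$, each lying in a translate of the $k$-strip. The path is determined by $\rho$, these loops, and the recorded words. Allowing for the choice of their lengths, and using $R_k(m)\le\omega_k^m$, we find that
\[
 e_n^r\le k\,(L+1)^{2n+2}\,4^{2L/k}\,\omega_k^L.
\]
Take $L$th roots, let $r\to\infty$, and then let $n\to\infty$.
\end{proof}

\section{From rising loops to closed paths}\label{sec:closing}

\subsection{Gluing}

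We now close the loose openers of some rising loops with the loose closers of flipped loops. The difficulty is to stop the new arcs from crossing. We do so by staggering the openers, so that each level receives them one round later than the level below.

\begin{proposition}\label{prop:gluing}
For all $M\ge1$ and $N\ge k\ge1$,
\[
 \left(\frac{R_k(M)}{(M+1)^{2k}}\right)^{2N}\le16^M(M+1)^{2k}\,e_{NM+k}.
\]
\end{proposition}

\begin{proof}
Classify the loops counted by $R_k(M)$ according to their numbers of steps and of loose steps at each level. Let $\PPP$ be a largest class, so that $|\PPP|\ge R_k(M)/(M+1)^{2k}$. For $1\le j\le k$, say that its members have $t_j$ steps at level $j-1$, of which $h_j$ are loose.

Choose any $p_1,\dots,p_N,q_1,\dots,q_N\in\PPP$. Raise each $p_i$ by one level, so that it has $h_j$ loose openers at level $j$. For $1\le i<k$, split $p_i$ below level $i+1$. Now form the path
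\[
 \sU\;p_1^-\cdots p_{k-1}^-\;p_k\cdots p_N\;(\sU p_1^+)\cdots(\sU p_{k-1}^+)\;\sD^k\;q_1^\downarrow\cdots q_N^\downarrow.
\]
It starts and ends at height $0$ and never goes below it. We claim that it is closed.

Number the pieces $p_1^-,\dots,p_{k-1}^-,p_k,\dots,p_N,p_1^+,\dots,p_{k-1}^+$ as \emph{rounds} $1,\dots,N+k-1$. Rounds $j,\dots,N+j-1$ each supply $h_j$ loose openers at level $j$, and the other rounds supply none. Each $q_r^\downarrow$ supplies $h_j$ loose closers at level $j-1$. So in the whole path every bracket is matched. The arcs within individual pieces remain, and we call them \emph{short}. The other arcs are \emph{long}. As the long $j$-arcs are nested, those that close in $q_r^\downarrow$ open in round $N+j-r$.

Two short arcs cannot satisfy~\eqref{eq:crossing}, because each piece is admissible. If a short arc and a long arc satisfied it, then a loose step of some piece at level $j$ would lie inside a $j$-arc or $(j+1)$-arc of that piece, contrary to (ii). Finally, suppose that a long $(j+1)$-arc $(s,t)$ closes in $q_r^\downarrow$, a long $j$-arc $(s',t')$ closes in $q_{r'}^\downarrow$, and $t<t'$. Then $r\le r'$, so
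\[
 N+(j+1)-r>N+j-r'.
\]
The first arc thus opens in a later round than the second, and $s>s'$. This proves the claim.

The path has even length at most $2(NM+k)$. Append copies of $\sU\sD$ until it has exactly this length. Given the resulting closed path and the lengths of the $2(k-1)$ split pieces, we can identify all the pieces. We recover $q_r$ as $(q_r^\downarrow)^\uparrow$. For $i<k$, we recover $p_i$ from its two parts and its level words at levels $i$ and $i+1$. The number of possibilities for these words is at most $\prod_{i<k}4^{t_i+t_{i+1}}\le16^M$. Hence each closed path arises from at most $16^M(M+1)^{2k}$ of the $|\PPP|^{2N}$ choices.
\end{proof}

\begin{corollary}\label{cor:omega}
For every $k\ge1$ we have $\omega_k\le\alpha$. Hence $R_k(m)\le\alpha^m$, and
\[
 16^{-m/k}\alpha^m\le W_k(m)\le\bigl(64(m+1)\bigr)^k\alpha^m.
\]
\end{corollary}

\begin{proof}
In Proposition~\ref{prop:gluing}, use $e_n\le\mu^n$, take $2N$th roots and let $N\to\infty$. This gives $R_k(M)\le(M+1)^{2k}\alpha^M$. By Proposition~\ref{prop:multiplicative}, $R_k(M)^{1/M}$ tends to $\omega_k$, so $\omega_k\le\alpha$. The remaining statements follow from Propositions~\ref{prop:multiplicative} and~\ref{prop:strip-growth}.
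\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that $\Delta(n)\le Cn^{2/3}\log^{1/3}n$ for all $n\ge2$.
\end{theorem}

\begin{proof}
We may assume that $n$ is large. Take
\[
 N=k=\bigl\lceil(n/\log n)^{1/3}\bigr\rceil,\qquad M=\lfloor(n-1)/k\rfloor-1.
\]
Then $M\ge2k$ and $n-k\le kM+k\le n-1$. Propositions~\ref{prop:multiplicative} and~\ref{prop:strip-growth} give
\[
 R_k(M)\ge\alpha^M\,16^{-M/k}\bigl(64(M+1)\bigr)^{-k}.
\]
By~\eqref{eq:ea} and Proposition~\ref{prop:gluing},
\[
 a_n\ge e_{kM+k}\ge\mu^{kM}\,16^{-3M}\,64^{-2k^2}(M+1)^{-6k^2-2k}.
\]
Since $kM\ge n-2k$, we conclude that $\Delta(n)=O(n/k+k^2\log n)$.
\end{proof}

\subsection{The height of a closed path}

The next proof is a renewal argument, of the kind used for bridges in~\cite[Chapter~4]{ms} and for staircases in~\cite{bona26,km}. The additional ingredient is that a high path offers many places to insert loose openers.

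\begin{proposition}\label{prop:height}
For $k\ge1$, at most $n(4/5)^k\mu^n$ closed paths of length $2n$ reach height $k$.
\end{proposition}

\begin{proof}
Cut a closed path whenever it is at height $0$ with no arc open. This gives its unique factorisation into \emph{primitive} closed paths.

Let $p$ be primitive, with maximum height $H(p)$. To \emph{decorate} $p$, choose a subset of $\{1,\dots,H(p)\}$, and for each $j$ in it insert an opener just after $p$ first reaches height $j$. No $j$-arc or $(j+1)$-arc has opened by then. So the inserted steps are loose, the arcs are unchanged, and the result is a rising loop.

Distinct sequences of decorated primitive paths have distinct concatenations. Indeed, deleting the loose steps recovers the primitive factors, and each loose step lies strictly within one factor.

Take any finite set of primitive paths. They all lie in some $K$-strip. Let $F(x)=\sum_px^{|p|}(1+x)^{H(p)}$, summed over this set, where $|p|$ denotes length. For $0<x<1/\alpha$, Corollary~\ref{cor:omega} gives
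\[
 \sum_{r\ge0}F(x)^r\le\sum_{m\ge0}R_K(m)x^m<\infty,
\]
so $F(x)<1$. Let $x$ increase to $1/\alpha$, and then enlarge the finite set. Since $\alpha\le4$, we obtain
\[
 \sum_{p\text{ primitive}}\alpha^{-|p|}(5/4)^{H(p)}\le1.
\]

A closed path of length $2n$ that reaches height $k$ has the form $p'pp''$, where $p'$ and $p''$ are closed and $p$ is primitive with $H(p)\ge k$. For a given $p$, there are at most $n$ choices for the length of $p'$, and hence at most $n\alpha^{2n-|p|}$ choices for the pair $(p',p'')$. Summing over $p$ completes the proof.
\end{proof}

\section{The algorithms}\label{sec:algorithm}

We use the following consequence of Chebyshev's inequality. A probability known to be at least $\theta_0$ can be estimated with relative error $\delta$ and failure probability $\delta$ from $\lceil\theta_0^{-1}\delta^{-3}\rceil$ independent trials.

\subsection{Sampling paths in a strip}

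\begin{proposition}\label{prop:sampler}
Let $k\ge1$, $m\ge2$ and $0<\eta<1/2$.
\begin{enumerate}[(a),nosep]
\item A uniformly random admissible path of length $m$ in the $k$-strip can be generated in expected time $\exp(O(k\log^2m))$.
\item $W_k(m)$ can be estimated with relative error $\eta$ and failure probability $\eta$ in expected time $\eta^{-O(1)}\exp(O(k\log^2m))$.
\end{enumerate}
\end{proposition}

\begin{proof}
To generate a path of length $1$, choose one of the $W_k(1)=4k-2$ possibilities. For a length $\ell$ with $2\le\ell\le m$, recursively generate independent paths of lengths $\lfloor\ell/2\rfloor$ and $\lceil\ell/2\rceil$. If the second starts where the first ends and their concatenation is admissible, return it. Otherwise discard both and try again.

Factors of admissible paths are admissible, so each admissible path of length $\ell$ comes from exactly one pair. The output is therefore uniform. Put $Q=(64(m+1))^k$. By Proposition~\ref{prop:multiplicative}, each attempt succeeds with probability
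\[
 \theta_\ell=\frac{W_k(\ell)}{W_k(\lfloor\ell/2\rfloor)\,W_k(\lceil\ell/2\rceil)}\ge Q^{-2}.
\]
Admissibility can be tested in polynomial time. By Wald's identity, the expected running time $T$ satisfies
\[
 T(\ell)\le Q^2\bigl(T(\lfloor\ell/2\rfloor)+T(\lceil\ell/2\rceil)+(km)^{O(1)}\bigr).
\]
The recursion has depth $\lceil\log_2m\rceil$, which proves (a).

Repeatedly applying the formula for $\theta_\ell$ expresses $W_k(m)$ as $W_k(1)^m$ times a product of $m-1$ of these probabilities. Estimate each of them with relative error and failure probability $\eta/(2m)$, using (a) to run the trials. This proves (b).
\end{proof}

\subsection{Counting and generating permutations}

\begin{theorem}\label{thm:main}
There is a randomised algorithm that takes $n\ge2$, $\eps\in(0,1/2)$ and a number $D\ge\Delta(n)$, runs in time
\[
 \exp\Bigl(O\bigl((D+\log(n/\eps))\log^2n\bigr)\Bigr),
\]
and outputs
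\begin{enumerate}[(a),nosep]
\item a number $\hat a$ such that $\Pr(|\hat a-a_n|\le\eps a_n)\ge1-\eps$, and
\item a $1324$-avoider of length $n$ whose distribution is within total variation distance $\eps$ of uniform.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $k=\lceil5(D+\log(4n/\eps))\rceil$. Let $a'$ count the avoiders of length $n$ whose paths, under Theorem~\ref{thm:bijection}, lie in the $k$-strip. As $\log(5/4)>1/5$, Proposition~\ref{prop:height} gives
\[
 0\le a_n-a'\le n(4/5)^ke^Da_n\le\tfrac\eps4a_n.
\]
By Corollary~\ref{cor:omega}, a uniformly random admissible path of length $2n$ in the $k$-strip encodes an avoider with probability
\[
 \theta=\frac{a'}{W_k(2n)}\ge\tfrac12e^{-D}\bigl(64(2n+1)\bigr)^{-k}=\exp(-O(k\log n)).
\]

For (b), generate such paths until one is a concatenation of excursions, and decode it. The result is uniform on a set of $a'$ avoiders, so it is within distance $\eps/4$ of uniform on all of them.

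For (a), estimate $\theta$ and $W_k(2n)$, each with relative error and failure probability $\eps/4$, and multiply the estimates. With probability at least $1-\eps/2$, the product lies between $(1-\eps/4)^3a_n$ and $(1+\eps/4)^2a_n$.

Since $1/\eps\le e^k$, Proposition~\ref{prop:sampler} bounds the expected running time by $\exp(O(k\log^2n))$. If the computation exceeds $4/\eps$ times this bound, stop it and return $0$ and the decreasing permutation. By Markov's inequality, this happens with probability at most $\eps/4$.
\end{proof}

By Theorem~\ref{thm:lower} we may always take $D=Cn^{2/3}\log^{1/3}n$. Setting $\eps=\exp(-n^{2/3})$ then proves the theorem stated in the introduction. If~\eqref{eq:cgz} holds, we may take $D=O(\sqrt n)$, and for fixed $\eps$ the running time falls to $\exp(O(\sqrt n\log^2n))$. In neither case does the algorithm need the value of $\mu$, which can itself be estimated as follows.

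\begin{theorem}
There is a randomised algorithm that, given $\eps\in(0,1/2)$, runs in time $\exp(O(\eps^{-1}\log^2\eps^{-1}))$ and with probability at least $3/4$ outputs a number within $\eps$ of $\mu$.
\end{theorem}

\begin{proof}
For $k\ge2$ and $m=k^2\lceil\log k\rceil$, Corollary~\ref{cor:omega} shows that $W_k(m)^{2/m}=\mu+O(1/k)$. This remains true when $W_k(m)$ is replaced by an estimate with relative error $1/8$. Take $k$ to be a sufficiently large constant multiple of $1/\eps$, apply Proposition~\ref{prop:sampler}(b) with $\eta=1/8$, and stop at eight times the bound on the expected running time.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\paragraph{Numerical bounds}
Corollary~\ref{cor:omega} converts any exact value of $W_k(m)$ into an upper and a lower bound on $\mu$. Our constants are too wasteful for these to compete with~\cite{brignall,km,norton} at feasible sizes. However, Theorem~\ref{thm:bijection} identifies all the restrictions that the four types of letter must satisfy, so it may help in choosing further configurations for the automata of~\cite{brignall} to exclude.

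\paragraph{The stretched exponential}
Separating closed paths by height gives
\[
 a_n\le\omega_k^{2n}+n(4/5)^k\mu^n
\]
for every $k$. A bound $\alpha-\omega_k\ge k^{-O(1)}$ would therefore imply that $\Delta(n)\ge n^c$ for some $c>0$ and all large $n$, confirming the presence of a stretched exponential factor. We have not been able to prove such a bound.

\paragraph{Faster algorithms}
Any improvement to Theorem~\ref{thm:lower} speeds up the algorithm of Theorem~\ref{thm:main}. If~\eqref{eq:cgz} is correct, however, a polynomial-time approximation scheme would have to avoid rejection sampling from the strip. Whether such a scheme exists, and whether $a_n$ can be computed exactly in time $\exp(n^c)$ for some $c<1$, remain open.

\end{document}
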